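# Dilaton gravity on AdS₂ as a free open string at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadoni and Cavaglià related dilaton gravity on AdS₂ to a free Dirichlet open string at zeroth order in a weak-coupling expansion. We make the classical correspondence exact for every smooth positive potential with AdS₂ asymptotics, with or without massless scalar matter. An explicit map, global and valid for data of any size, carries the symplectic form and the Virasoro generators into those of the free string and leaves no boundary term. It extends across the horizon. We compute the bracket of the boundary modes for arbitrary potential and show that the weak-coupling dictionary is not canonical at finite coupling. Finally, we determine all potentials that admit a local chiral field, of any order, beyond the stress tensor and its derivatives. Among asymptotically AdS₂ models, only the Jackiw-Teitelboim theory does.

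## I. Introduction

Two-dimensional dilaton gravity is simple enough that its proposed dualities can be tested beyond perturbation theory. One such proposal is due to Cadoni and Cavaglià [1]. They wrote gravity on AdS₂ as a sigma model for the dilaton and the mass function [2], and observed that its weak-coupling limit is a free open string in a flat two-dimensional target. For Dirichlet conditions they matched the conformal symmetries of the two theories and identified the string oscillators with boundary modes of the gravitational fields. Their analysis stops at zeroth order. They expected the interaction to complicate the Virasoro generators, and they left open how the modes are related to the parameters of a black hole.

Exact results are known for special potentials. Free-field transformations exist for the string-inspired model [3], for the Jackiw-Teitelboim (JT) and exponential models [4], and for Filippov's family $V''=\kappa V$ [5,6]. The JT model with conformal matter has been solved on AdS₂ [7] and reduced to the Schwarzian theory [8].

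For a general potential less is known. Models without matter can be mapped to one another, with their boundary conditions, by Poisson diffeomorphisms [9]. There is an explicit free-field map when matter moves in one direction only [10], which a reflecting boundary does not allow. Cruz, Navarro and Navarro-Salas argued that a free-field map exists in general [11]. Their maps involve the unknown general solution or formal inverse derivatives, are canonical only up to an undetermined boundary term, and are not shown to be globally defined or onto.

In this paper we prove the correspondence of Ref. [1] at finite coupling for a general potential, with the AdS₂ boundary included (Result 1). We extend it to strings that cross the horizon (Result 2). We also prove that no local dictionary is possible unless $V''=\kappa V$ (Result 3). That family was known to be singled out by a particular chiral field of second order [12], and we exclude all other potentials at every order.

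Several tools are borrowed. Ciambelli, Freidel and Leigh have emphasized that gravitational data on a null ray form a $\beta\gamma$ system [13]. First-order sigma models appear in Ref. [14]. Our estimates use monotonicity properties familiar from spherically symmetric gravity, where the closest result is Moschidis's theorem on null dust in AdS₄ with an inner mirror [15]. Result 3 uses the characteristic vector fields of Ref. [16].

Section II introduces the model, and Section III casts it in a form that is regular at the boundary and the horizon. Section IV treats the symplectic structure and the symmetries. We prove the duality in Section V and apply it to boundary modes in Section VI and to black holes in Section VII. Section VIII deals with locality, and Section IX with the scope of the results.

## II. Dilaton gravity with AdS₂ asymptotics

In units of the AdS length the action is

$$
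A=\frac12\int d^2x\sqrt{-g}\,\Big[\phi R+V(\phi)-\sum_i(\nabla f_i)^2\Big]. \tag{1}
$$

We take $V$ continuous for $\phi\ge0$, and smooth and positive for $\phi>0$. Define

$$
N(\phi)=\int_0^\phi V,\qquad y=1/\phi,\qquad n(y)=y^2N(1/y).
$$

By AdS₂ asymptotics we mean that $n$ is smooth at $y=0$, with $n(0)=1$. The JT model has $V=2\phi$ and $n=1$. The coupling field of Ref. [1] is $\psi=-y/2$.

In the gauge $ds^2=-e^\theta du\,dv$, with subscripts denoting derivatives, the matter fields are free and

$$
\phi_{uv}=-\tfrac14e^\theta V,\qquad \theta_{uv}=-\tfrac14e^\theta V'. \tag{2}
$$

The quantities

$$
T=\theta_u\phi_u-\phi_{uu},\qquad \bar T=\theta_v\phi_v-\phi_{vv} \tag{3}
$$

obey $T_v=\bar T_u=0$. The constraints are $T=\sum_i (f_i)_u^2$ and $\bar T=\sum_i (f_i)_v^2$. As in Ref. [1], we study Eqs. (2) as a conformal field theory and impose the constraints afterwards.

The world-sheet is the triangle

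$$
\Delta=\{0\le v\le u\le\ell\}.
$$

The side $u=v$ is the AdS₂ boundary, and we call $(\ell,0)$ the apex. Lines of constant $v$ are ingoing rays, and lines of constant $u$ are outgoing rays. With reflecting conditions, $\Delta$ is the domain of dependence of any spacelike slice from the boundary to the apex. Its interior is conformal to the half-plane used in Ref. [1].

## III. First-order form of the sigma model

Introduce the mass function $M=N-(\nabla\phi)^2=N+4e^{-\theta}\phi_u\phi_v$ and set

$$
H(y,M)=n(y)-y^2M=y^2(\nabla\phi)^2 .
$$

The sigma model of Refs. [1,2] has Lagrangian $(y_uM_v+y_vM_u)/2H$. It reduces to the free string when $H$ is replaced by $1$. Up to a total derivative, it is obtained by eliminating $P$ and $Q$ from

$$
\mathcal L=Py_v+QM_u-HPQ. \tag{4}
$$

The field equations of (4) are

$$
y_v=HQ,\qquad P_v=-H_yPQ,\qquad M_u=HP,\qquad Q_u=y^2PQ, \tag{5}
$$

where

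$$
H_y=n'-2yM=-V+2H/y. \tag{6}
$$

They are regular both at the boundary, $y=0$, and at an apparent horizon, $H=0$.

Where $y>0$, $y_u>0$ and $Q<0$, Eqs. (5) are equivalent to Eqs. (2) under

$$
e^\theta=4Q\phi_u,\qquad T=-y_uP. \tag{7}
$$

Indeed, the first of Eqs. (5) is then the definition of $M$, and the fourth is the definition of $T$. Given these, the third is the equation for $\phi_{uv}$. The three together imply

$$
\partial_v\ln y_u=H_yQ. \tag{8}
$$

The second therefore says that $T_v=0$. Since $T_v=\phi_u(\theta_{uv}+e^\theta V'/4)$, this is the equation for $\theta_{uv}$. Differentiating $M$ also gives $\bar T=-QM_v$.

The Dirichlet conditions of Ref. [1] are

$$
y=0,\qquad M=m=\text{constant}\qquad\text{on } u=v. \tag{9}
$$

A *solution* will mean a solution of (5) and (9) that is smooth up to the boundary. It is *admissible* if $y_u>0$ and $T\ge0$. The first inequality says that the dilaton decreases along ingoing rays. The second is the null energy condition, which the constraints imply.

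Differentiating (9) along the boundary gives

$$
q(v)\equiv y_u(v,v)=-Q(v,v),\qquad \bar T(v)=T(v). \tag{10}
$$

Hence

$$
Q=-qe^\beta,\qquad \beta(u,v)=\int_v^uy^2P\,du'. \tag{11}
$$

With $\tau(v)=2\int_0^vq$, the metric becomes

$$
ds^2=-e^{2\beta}(N-M)\,d\tau^2+2e^\beta d\tau\,d\phi .
$$

So $\tau$ is the physical boundary time, and its conjugate energy is $m/2$. For $m>0$ we define $\phi_h=1/y_h$ by $N(\phi_h)=m$. For $m\le0$ we put $y_h=\infty$.

## IV. Symplectic structure and conformal symmetry

On solutions, the variation of (4) is $\partial_v(P\delta y)+\partial_u(Q\delta M)$. The symplectic current

$$
\omega=\delta P\wedge\delta y\;du-\delta Q\wedge\delta M\;dv
$$

is therefore closed. We fix $m$ and the value $y_c$ of $y$ at the apex, and set $\Omega=\int_\Sigma\omega$ for a slice $\Sigma$ from the boundary to the apex.

This is the canonical form of the sigma model. Where $H\neq0$, the two symplectic potentials differ by $(dM\,\delta y-dy\,\delta M)/2H$, so the currents differ by $d(\delta M\wedge\delta y/2H)$. This term does not contribute, because $\delta y=0$ at both ends of $\Sigma$.

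By (9), $\omega$ has no flux through the boundary. Moving $\Sigma$ onto the ray $v=0$ gives

$$
\Omega=\int_0^\ell du\;\delta P\wedge\delta y\,\Big|_{v=0}. \tag{12}
$$

The potential does not appear in this expression.

A diffeomorphism of $[0,\ell]$, applied to $u$ and $v$ together, is a symmetry of (5) and (9). Under it $y$ and $M$ are scalars, while $P\,du$ and $Q\,dv$ are one-forms. By (12), the vector field $\epsilon(u)$, which vanishes at both ends, is generated by

$$
L[\epsilon]=\int_0^\ell\epsilon\,y_uP\,du=-\int_0^\ell\epsilon\,T\,du. \tag{13}
$$

These are the Virasoro generators of the interacting theory.

## V. Exact duality of gravity and open strings

A free Dirichlet string on $\Delta$ has the form

$$
X^+=\xi^+(u)-\xi^+(v),\qquad X^-=m+\xi^-(u)-\xi^-(v).
$$

Let $\Gamma_{\rm str}$ be the set of smooth pairs $\xi^\pm$ with

$$
\xi^\pm(0)=0,\qquad \xi^+(\ell)=y_c,\qquad \xi^{+\prime}>0\ge\xi^{-\prime}.
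$$

Let $\Gamma_{\rm grav}$ be the set of admissible solutions on $\Delta$ with $y=y_c$ at the apex. The dictionary is

$$
\xi^+(u)=y(u,0),\qquad \xi^-(u)=\int_0^uP(u',0)\,du'. \tag{14}
$$

Equivalently, $d\xi^-=dM/[n(y)-y^2M]$ along the ray $v=0$.

**Result 1.** *For every potential of Section II, every $m$ and every $y_c<y_h$, the map (14) is a bijection from $\Gamma_{\rm grav}$ onto $\Gamma_{\rm str}$. It commutes with conformal transformations, and*

$$
\Omega=\int_0^\ell\delta\xi^{-\prime}\wedge\delta\xi^+\,du,\qquad L[\epsilon]=\int_0^\ell\epsilon\,\xi^{+\prime}\xi^{-\prime}\,du. \tag{15}
$$

*These are exactly the symplectic form and the Virasoro generators of the free string.*

Equations (15) and the covariance follow from Section IV, which applies equally to $H=1$. It remains to prove that every string, however large its amplitude, comes from exactly one solution on all of $\Delta$.

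### A. Local existence

Suppose $(y,P)$ is given on the ray $v=v_0$, with $y=0$ at $u=v_0$. Extend $n$ smoothly to negative $y$, and work in the Banach space $C^1[v_0,\ell]\times C^0[v_0,\ell]$.

For each $v$ and each $(y,P)$, the last two of Eqs. (5) are linear ordinary differential equations in $u$. With the conditions $M=m$ and $Q=-y_u$ at $u=v$, they determine $M,Q\in C^1$. The first two equations then read

$$
\frac{d}{dv}(y,P)=(HQ,\,-H_yPQ). \tag{16}
$$

The right side lies in $C^1\times C^0$, so no derivative is lost. It is continuous in $v$ and Lipschitz on bounded sets, uniformly in $v_0$. Picard's theorem gives a solution for a $v$-interval whose length depends only on the norm of the data.

The boundary value $y_b(v)=y(v,v)$ obeys $y_b'=q\,[1-H(y_b,m)]$. Since $H(0,m)=1$, it stays zero. The right side of (16) at $u\ge v$ involves only the fields on $[v,u]$, so Gronwall's inequality gives uniqueness in the region $u\ge v$.

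The same argument works in $C^{k+1}\times C^k$. For $k\geq1$ the highest derivatives enter linearly, so the interval of existence does not depend on $k$. The solution is therefore smooth, and it depends smoothly on the data.

### B. A priori estimates

Take data in $\Gamma_{\rm str}$. Equation (8) keeps $y_u$ positive. Hence $P=-T/y_u\le0$ and $0<|Q|\le q$. We also have

$$
M_v=\frac{T(v)}{|Q|}\ge0,\qquad \partial_u(e^\beta M)=nPe^\beta\le0. \tag{17}
$$

The first relation bounds $M$ below by its minimum on $v=0$. The second gives $e^\beta M\le m$. So $|MQ|\le Cq$, with $C$ depending only on the data. Equations (6) and (8) now give, along outgoing rays,

$$
\Big|\frac{d\ln y_u}{d\tau}\Big|\le C(Y)\qquad\text{wherever } y\le Y. \tag{18}
$$

Since $P=-T(u)/y_u$, this controls the whole norm used above. We obtain a continuation criterion: *the solution extends as long as $y$ and $\tau$ remain bounded.*

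Next, along outgoing rays $2\,d\phi/d\tau=e^\beta(N-M)$. Integrating the second of Eqs. (17), and using $nPe^\beta=N\,\partial_ue^\beta$, we find

$$
2\frac{d\phi}{d\tau}=e^\beta(N-M)=N(\phi)-m+K, \tag{19}
$$

where

$$
K=\int_v^u\big[N(\phi(u'))-N(\phi(u))\big]\,y^2|P|\,e^\beta\,du'. \tag{20}
$$

Because $N$ is positive and increasing,

$$
0\le K\le\int_v^un|P|\,du'. \tag{21}
$$

Thus outgoing rays move outward at least as fast as in the vacuum with the same $m$.

### C. Global existence

If $y_c<y_h$, Eq. (19) shows that $y$ decreases along the ray $u=\ell$. Since $y_u>0$, we have $y\le y_c$ everywhere. The same equation gives

$$
\tau\le2\int_0^{y_c}\frac{dy}{H(y,m)}<\infty .
$$

By the continuation criterion the solution covers $\Delta$. This proves Result 1.

### D. Cauchy data

The set $\Gamma_{\rm grav}$ is the entire canonical phase space with the stated signs. On the slice $u+v=\ell$ its elements satisfy

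$$
y_u>0>y_v,\qquad M_u\le0\le M_v .
$$

Conversely, take any smooth Cauchy data with these signs, compatible with (9) and with $y=y_c<y_h$ at the apex. They evolve by

$$
y_{uv}=\frac{H_y}{H}y_uy_v,\qquad M_{uv}=-\frac{y^2}{H}M_uM_v. \tag{22}
$$

A solution of such a semilinear system persists while its first derivatives are bounded and its values stay in a compact subset of $H>0$.

Equations (22) and the reflection at the boundary preserve the signs. The signs confine $(y,M)$ to the rectangle $[0,y_c]\times[M_c,m]$, where $M_c$ is the value at the apex. On this rectangle $H$ has a positive minimum.

Since $y$ and $M$ are monotone along rays, Eqs. (22) show that each transverse derivative changes by a bounded factor along a ray. Every ray meets the initial slice after at most one reflection. The solution therefore covers $\Delta$ and belongs to $\Gamma_{\rm grav}$.

### E. Matter and the weak-coupling series

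Dirichlet matter fields $f_i=\zeta_i(u)-\zeta_i(v)$ are already free string coordinates. By (15), the gravitational constraints become

$$
\xi^{+\prime}\xi^{-\prime}+\sum_i\zeta_i'^2=0 .
$$

Gravity with $D-2$ scalars is thus the open string in $D$-dimensional Minkowski space, in the sector $\xi^{+\prime}>0$.

The expansion of Ref. [1] is recovered by rescaling $(y,Q)\to g(y,Q)$, which replaces $H$ in (4) by $H(gy,M)$. At $g=0$ the map (14) is the identity, and (16) has a global solution for all smooth $\xi^\pm$. By smooth dependence on parameters the solution persists for small $g$, with no sign conditions on $\xi^{\pm\prime}$. If $n$ is analytic at $0$, the solution is analytic in $g$ there, so the weak-coupling series converges.

## VI. Boundary modes and holography

In Ref. [1] the oscillators are identified with the normal derivatives of $\psi$ and $M$ at the boundary, that is, with $q$ and $P(v,v)$. Since $T$ is chiral, $T=-q\,P(v,v)$ holds exactly. The quadratic formula of Ref. [1] for the Virasoro generators therefore receives no classical corrections.

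The brackets of these modes do receive corrections. A null coordinate of a free string commutes with itself, so the identification would require $\{q,q\}=0$. We compute this bracket on the vacuum $T=0$, using $\{\xi^+(u),\xi^{-\prime}(u')\}=\delta(u-u')$.

Let $h=N-m$, and define

$$
s(\phi)=2\int_\phi^\infty\frac{d\phi'}{h},\qquad F(s)=\int_0^s\frac{ds'}{h}.
$$

Here $s$ is the time that an outgoing ray needs to reach the boundary in the vacuum. By (19), $ds/d\tau=-1-K/h$.

To first order in $P$, the quantity $HP=M_u$ does not depend on $v$, and (20) becomes

$$
\frac Kh=-\int_v^u HP\,\Big[\frac1{h(u)}-\frac1{h(u')}\Big]du'.
$$

Write $\tau_j=\tau(u_j)$. To zeroth order, $s=\tau_j-\tau$ on the ray $u_j$. Integrating along the ray $u_2$ gives, to first order,

$$
\tau_2=s\big(1/\xi^+(u_2)\big)+\int_0^{u_2}du_1\,H\xi^{-\prime}(u_1)\,\big[F(\tau_2)-F(\tau_1)-F(\tau_2-\tau_1)\big].
$$

Since $ds/dy=2/H$, we find for $u_1<u_2$

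$$
\{\tau_1,\tau_2\}=2\big[F(\tau_2)-F(\tau_1)-F(\tau_2-\tau_1)\big]. \tag{23}
$$

Differentiating in $u_1$ and $u_2$, and using $F''=V/2h$, we arrive at

$$
\{\ln q(u_1),\ln q(u_2)\}=\frac{V(\phi)}{N(\phi)-m}. \tag{24}
$$

The right side is evaluated where the ingoing ray that leaves the boundary at $u_1$ meets the outgoing ray that arrives at $u_2$.

This bracket never vanishes, although it tends to zero at weak coupling. The boundary modes are thus not free oscillators at finite coupling, and a corrected dictionary such as (14) is necessary.

For the JT model, $F(s)=(\sinh\sqrt m\,s-\sqrt m\,s)/2m^{3/2}$. The last term of (23) is then the known commutator of the Schwarzian mode [8], and the other two terms arise because $\tau(0)=0$. Equation (23) extends that commutator to every potential.

## VII. Black holes in the string variables

We now let the string reach beyond $y_h$. Sections V A and V B did not use $y_c<y_h$. Every element of $\Gamma_{\rm str}$ therefore still defines a unique solution near $v=0$, and Eqs. (15) hold on slices in that region.

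**Result 2.** *Let $y_c\ge y_h$. Either the solution covers $\Delta$, or there is a $u_*\le\ell$ such that it exists for $v\le u\le u_*$, $v<u_*$, and $\tau\to\infty$ as $v\to u_*$. In the second case the ray $u=u_*$ is a regular event horizon, along which $\phi$ is nondecreasing and tends to $\phi_h$.*

To prove this, truncate the data to $[0,\ell']$. Let $u_*$ be the supremum of the $\ell'$ for which the solution covers the corresponding triangle. By Result 1, $u_*>0$. Equations (5), (8) and (17) give

$$
\partial_v(H/y_u)=-y^2M_v/y_u\le0 .
$$

Since $H=1$ at the boundary, $H>0$ along every ray that reaches it. Hence $H\ge0$, $y_v\le0$ and $y\le y_c$ for $u\le u_*$. By the continuation criterion, the solution exists there for all $v<u_*$.

Suppose that $\tau$ stays bounded. If $u_*=\ell$, the criterion gives all of $\Delta$. Otherwise take the data on $[0,u_*+\varepsilon]$. While $v<u_*$ and $y\le2y_c$, Eq. (18) bounds $y_u$ independently of $\varepsilon$. Thus $y\le y_c+C\varepsilon<2y_c$ for small $\varepsilon$, and the solution reaches $v=u_*$ with uniform bounds. Local existence covers the remaining interval of length $\varepsilon$, which contradicts the definition of $u_*$. So either $\Delta$ is covered or $\tau\to\infty$.

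In the latter case $\phi\le\phi_h$ on $u=u_*$, since otherwise (19) would bring that ray to the boundary in finite time. To find the limit of $\phi$, note that (6) and (8) give

$$
\partial_v\ln(y_u/y^2)=-VQ\ge0 .
$$

This bounds $y_u$ below where $y\ge y_h/2$. By (19), each ray spends a uniformly bounded time in the region $y\le y_h/2$, where (18) applies. So $y_u$ is bounded below everywhere, and $P$ is bounded.

Equation (21) now gives $K\le C(u_*-v)\to0$. Since $H\ge0$, Eq. (19) implies $N(\phi)\ge m-K$ on the horizon. Hence $\phi\to\phi_h$, which completes the proof.

The final entropy is $S_{bh}=2\pi\phi_h$. It depends only on the position $m$ of the Dirichlet endpoint. The oscillators determine how the mass is distributed: integrating (17) along $v=0$ gives

$$
m=e^{\beta(\ell)}M_c-\int_0^\ell n(\xi^+)\,e^{\beta}\,\xi^{-\prime}\,du,\qquad \beta(u)=\int_0^u(\xi^+)^2\xi^{-\prime}\,du'. \tag{25}
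$$

If the apex lies on an apparent horizon, then $M_c=N(1/y_c)$. Equation (25) then expresses the total mass through the initial horizon entropy $2\pi/y_c$ and the string variables. This is the kind of relation sought in Ref. [1].

## VIII. Locality of the correspondence

To evaluate (14) from data on a spacelike slice, one must solve the field equations. We now ask whether a local construction could replace it.

A *local chiral field* is a smooth function $I$ of $\phi$, $\theta$ and finitely many of their derivatives, such that $I_v=0$ by virtue of (2). Mixed derivatives are eliminated with (2), and each remaining argument ranges over an open interval.

**Result 3.** *Let $V$ be smooth and positive on an interval. A local chiral field that is defined for $\phi$ in this interval, and is not a function of $T,T_u,T_{uu},\dots$, exists if and only if $V''=\kappa V$ with $\kappa$ constant.*

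If $V''=\kappa V$, the field $\theta_{uu}-\frac12\theta_u^2-\frac\kappa2\phi_u^2$ is chiral. This is the known direction [5,12]. For the converse, choose a point where $(V''/V)'\ne0$ and shift it to $\phi=0$.

### A. Reduction to two cases

The highest pure $v$-derivative in $I_v$ appears linearly, so its coefficient must vanish. By descending induction, $I$ depends only on $\phi_i=\partial_u^i\phi$ and $\theta_i=\partial_u^i\theta$, with $1\le i\le k$ for some $k\geq 2$.

Let $D$ be the total $u$-derivative. For any function $W(\phi)$, put

$$
Z_W=e^{-\theta}\sum_{i\ge1}\Big[D^{i-1}(e^\theta W)\frac{\partial}{\partial\phi_i}+D^{i-1}(e^\theta W')\frac{\partial}{\partial\theta_i}\Big].
$$

On functions of the $\phi_i$ and $\theta_i$, the operator $e^\theta Z_W$ commutes with $D$. It annihilates $T$, and hence every $T_i=D^iT$.

Chirality means $Z_VI=0$. Differentiating in $\phi$ gives $Z_{V^{(j)}}I=0$ for all $j$. From now on we evaluate these vector fields at $\phi=0$. There they have polynomial coefficients and depend linearly on $W(0),\dots,W^{(k)}(0)$.

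We may assume that $I$ is analytic. Indeed, on the dense open set where the Lie algebra generated by these fields has maximal rank, Frobenius's theorem expresses every smooth invariant locally through analytic ones. The conclusion $dI\wedge dT_0\wedge\dots\wedge dT_{k-2}=0$ then extends by continuity. We may therefore use complex coordinates and complex $W$.

Suppose the Taylor series of $V$ satisfies a linear differential equation with constant coefficients, and let $\chi$ be its minimal polynomial. The derivatives of this series span the kernel of $\chi(\partial_\phi)$. Hence $Z_WI=0$ for every $W$ in that kernel.

By our choice of point, $\chi$ divides no polynomial $z^2-\kappa$. So one of the following holds:

(i) $\chi$ has a factor $(z-a)(z-b)$ with $a+b\ne0$;

(ii) $\chi=z^d$ with $d\ge3$.

If the series satisfies no such equation, its derivatives span all $k$-jets. Then $Z_WI=0$ for every $W$, and the argument for (ii) applies.

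### B. Roots with nonzero sum

Label the roots so that $|a|\ge|b|$. Then $a+b+ja\ne0$ for all integers $j\ge0$. Use the coordinates

$$
p=\phi_1,\qquad J_i=D^i(\theta_1-a\phi_1)\quad(0\le i<k),\qquad T_i\quad(0\le i<k-1).
$$

By (3), $Dp=ap^2+J_0p-T$.

For $W=e^{a\phi}$ we have $Z_W=\partial/\partial p$, so $I$ does not depend on $p$. Next choose $W$ with $W'-aW=e^{b\phi}$, which also lies in the kernel. Its equation is

$$
\sum_iB_i\frac{\partial I}{\partial J_i}=0,\qquad B_0=1,\qquad B_{i+1}=\big[D+J_0+(a+b)p\big]B_i .
$$

Each $B_i$ is a polynomial in $p$ of degree exactly $i$, with leading coefficient $\prod_{j<i}(a+b+ja)\neq0$. The derivatives $\partial I/\partial J_i$ do not depend on $p$, so they all vanish. Thus $I$ depends only on the $T_i$.

### C. A triple root at zero

Use the coordinates $p$, $J=\theta_1$, $S_i=D^i(\theta_2-\frac12\theta_1^2)$ and $T_i$. Then

$$
Dp=Jp-T,\qquad DJ=S_0+\tfrac12J^2 .
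$$

The choices $W=1$ and $W=\phi$ give $Z_W=\partial/\partial p$ and $Z_W=\partial/\partial J$. So $I$ depends on neither $p$ nor $J$.

For $W=\phi^2/2$ we have $Z_WS_i=(D+J)^ip$. The coefficient of $p$ in $Z_WI=0$ is

$$
\sum_iE_i\frac{\partial I}{\partial S_i}=0,\qquad E_0=1,\qquad E_{i+1}=(D+2J)E_i .
$$

Each $E_i$ is a polynomial in $J$ of degree exactly $i$, with leading coefficient $\prod_{j<i}(2+j/2)$. Hence all $\partial I/\partial S_i$ vanish, and Result 3 is proved.

With AdS₂ asymptotics, $V''=\kappa V$ forces $V=2\phi+\text{constant}$, which is the JT model with a shifted dilaton. For every other potential, any free field built locally from $\phi$ and $\theta$ has currents that depend only on the stress tensor and its derivatives. Such currents cannot distinguish nearby vacuum solutions, so they cannot furnish a duality. The nonlocality of (14) is therefore unavoidable.

## IX. Discussion

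The free Dirichlet string of Ref. [1] describes classical dilaton gravity on AdS₂ at finite coupling, including all the potentials that Result 3 places beyond the reach of local free fields. The potential enters only through the dictionary. The symplectic form and the Virasoro generators do not depend on it.

The construction also relates the two-dimensional and one-dimensional descriptions contrasted in Ref. [1]. The boundary clock $\tau$ is a nonlocal functional of the free string. Its bracket (23) encodes the potential, and it reduces to the Schwarzian bracket in the JT model.

All our results are classical and concern Dirichlet conditions. The generators (13) have no classical central term, and we have not derived the value $c=12\phi_0$ or the state counting proposed in Ref. [1]. The variables (14) are a natural starting point for quantization, but whether the dictionary can be implemented unitarily remains open.
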